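\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\tD}{\widetilde{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Inhomogeneous NLS]{Forced blowup for the defocusing inhomogeneous NLS just above the energy-critical threshold}
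\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $3d$ defocusing cubic NLS with coefficient $|x|^{-b}$ and a smooth, compactly supported force can blow up in finite time for every $1<b<2$, that is, as soon as it is energy-supercritical. The same holds in $4d$ for $0<b<2$, and in both dimensions for a coefficient that exceeds the energy-critical one by less than any power of $|x|$. The proof rests on approximate solutions in which two wave packets hand over their mass to a new packet of prescribed shape and its partner.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing cubic inhomogeneous nonlinear Schr\"odinger equation
\begin{equation}\label{inls}
(i\partial_t+\Delta)u=a(x)|u|^2u+F,\qquad x\in\R^d,\quad d\in\{3,4\},
\end{equation}
where $a>0$ and $F$ is a given force. For $a=|x|^{-b}$ the critical regularity is $s_c=\frac{d-2+b}{2}$. The energy
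\[
E[u]=\int\tfrac12|\nabla u|^2+\tfrac14a|u|^4\,dx
\]
is therefore critical when $b=4-d$, and in that case large solutions are understood.

\begin{theorem}[\cite{RV,GM,YZL}]\label{T:crit}
Let $a=|x|^{-(4-d)}$ and $F=0$. Every $u_0\in\dot H^1$ leads to a global solution that scatters, with space-time bounds depending only on the energy.
\end{theorem}

Global existence survives the addition of any $F\in C_c^\infty$. Indeed, the energy stays bounded, and on short time intervals $F$ is a small error in the stability theory of those papers. We show that this fails for every larger value of $b$ below $2$.

\begin{theorem}\label{T}
Let $a=|x|^{-b}$ with $4-d<b<2$. There exist $T>0$, a force $F\in C_c^\infty((0,\infty)\times\R^d)$, and a solution $u\in C^\infty([0,T)\times\R^d)$ of \eqref{inls} with $u(0)=0$ such that
\[
\lim_{t\uparrow T}\|u(t)\|_{L^\infty}=\lim_{t\uparrow T}\|u(t)\|_{\dot H^{s_c}}=\infty.
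\]
Each $u(t)$ is compactly supported in $\R^d\setminus\{0\}$, and $u$ is the only solution in $L^\infty_{\mathrm{loc}}([0,T);H^1\cap L^\infty)$ with these data.
\end{theorem}

In fact, no power gap above Theorem~\ref{T:crit} is needed.

\begin{theorem}\label{T2}
There is a radial coefficient $a>0$, smooth away from the origin and bounded for $|x|\geq1$, with
\[
a(x)=|x|^{-(4-d)-o(1)}\quad\text{as }x\to0,
\]
for which the conclusions of Theorem~\ref{T} hold with $\dot H^{s_c}$ replaced by $H^s$, for every $s>1$.
\end{theorem}

For example, the $4d$ coefficient in Theorem~\ref{T2} is locally in $L^q$ for all $q<\infty$. The force is smooth across the blowup time and vanishes to infinite order at $x=0$. We do not remove it; Remark~\ref{Explain} explains the obstacle. The rate $o(1)$ is not explicit. The proof of Theorem~\ref{T} also works without change for $d\geq5$ and $0\leq b<2$.

We next describe some related work. Farah and Guzm\'an \cite{FG} proved scattering below the ground state for the radial $3d$ focusing cubic equation with $0<b<\frac12$. Miao, Murphy and Zheng \cite{MMZ} removed the radial assumption by showing that a fixed profile placed far from the origin evolves almost linearly. That observation underlies the non-radial theory up to the energy-critical exponent \cite{GM,YZL}. Beyond that exponent, the scattering results for large data assume a bound on the critical norm \cite{KV,LX}. Our solutions are also built from packets whose wavelength is much smaller than their distance to the origin. Supercriticality lets such packets interact more and more strongly while they remain close to linear waves.

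For constant coefficients, Tao \cite{Tao} constructed blowup for defocusing systems. Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS} did so for the scalar equation, using imploding solutions of the compressible Euler equations; their cubic examples are in dimensions $8$ and $9$. Non-radial examples appear in \cite{CGSS}, the powers $27$, $9$, $7$ in dimensions $3$, $4$, $5$ in \cite{BCGS}, and stable blowup on $\mathbb T^{12}$ in \cite{OAI1}. These scalar results need no force, but they concern exponents well above the energy-critical one. We know of no earlier blowup result, with or without a smooth force, for \eqref{inls}.

Several ideas below come from elsewhere. Building a singularity scale by scale, and placing the remaining error in the force, is the strategy of C\'ordoba and Mart\'inez-Zoroa \cite{CMZ} for the Euler equations and of \cite{OAI2,LR} for the Navier--Stokes equations. Moving energy to high frequencies through a tree of resonant rectangles is the idea of \cite{CKSTT}. We use multiphase geometric optics as in \cite{CDS}, with real phases and complex amplitudes as in \cite{Grenier}. Our basic interaction combines two effects known in optics and plasma physics: backward-wave oscillation \cite{Harris} and adiabatic wave mixing \cite{Friedland,PA}. What we add is a construction of this interaction to all orders, with prescribed output (Proposition~\ref{P}). We then arrange such interactions so that the frequency increases by an arbitrarily large factor while the energy drops only by a fixed factor (Proposition~\ref{P:level}).

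Section~\ref{S:notation} introduces the configurations of packets that we use. Section~\ref{S:Proof} derives Theorems~\ref{T} and~\ref{T2} from Proposition~\ref{P}, which is proved in Section~\ref{S:P}.

\section{Notation and preliminaries}\label{S:notation}

We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Functions may depend on a small parameter $\eps>0$, but constants do not. A function is $O(\eps^\infty)$ if each of its derivatives is uniformly $O(\eps^N)$ for every $N$.

After rescaling, \eqref{inls} with $F=0$ will take the form
\begin{equation}\label{sc}
i\partial_tU+\eps^6\Delta U=\eps^{-2}w|U|^2U,\qquad w>0.
\end{equation}
An \emph{approximate solution} is a smooth family $U$, with bounded support in $x$, that satisfies \eqref{sc} up to $O(\eps^\infty)$ and obeys $|\partial^\alpha U|\lesssim_\alpha\eps^{-7(|\alpha|+1)}$.

\begin{lemma}[Gluing]\label{L:glue}
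Let $U,U'$ be approximate solutions for $t$ near $t_*$, with $U(t_*)=U'(t_*)$. Then there is an approximate solution, supported in $\supp U\cup\supp U'$, that equals $U$ for $t\leq t_*-\eps^8$ and $U'$ for $t\geq t_*+\eps^8$.
\end{lemma}

\begin{proof}
By the equation, every derivative of $U-U'$ is $O(\eps^N)$ at $t=t_*$, for every $N$. Taylor's formula and the derivative bounds give $U-U'=O(\eps^\infty)$ for $|t-t_*|\leq\eps^8$. Interpolate with a cutoff at that scale.
\end{proof}

\subsection*{Beams}
To a \emph{carrier} $\xi\in\R^d$ we associate the vector field $D_\xi=\partial_t+2\xi\cdot\nabla$ and the \emph{label} $y=x-2\xi t$. A \emph{ray} is a line on which $y$ is constant. A \emph{beam} $\beta$ consists of a carrier $\xi_\beta$, an \emph{intensity} $M_\beta>0$, a real quadratic polynomial $q_\beta(y)$ called the \emph{chirp}, and a \emph{profile} $\chi_\beta(y)=\chi_0(|Ay+y_0|^2)$ with $A$ invertible. Here $\chi_0\leq1$ is smooth and positive exactly for $s<1$. It equals $e^{-1/(1-s)}$ just below $s=1$, and equals $1$ on $[0,1-\eta]$ for some $\eta>0$.

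The support of the profile is an ellipsoid $E_\beta$. The \emph{core} is the interior of $\{\chi_\beta=1\}$, and the \emph{mass} is $M_\beta|E_\beta|$. The \emph{wave} of $\beta$ is
\[
\sqrt{M_\beta}\,\chi_\beta(y)\exp\bigl\{i\eps^{-6}(\xi_\beta\cdot x-|\xi_\beta|^2t)+i\eps^{-3}q_\beta(y)\bigr\}.
\]

\subsection*{Stacks}
A \emph{stack} consists of a linear function $\rho(t,x)$, two \emph{incoming} beams with distinct carriers, and a finite list of \emph{junctions}. A junction $g$ consists of
\begin{itemize}
\item a hyperplane $\{\rho=\rho_g\}$;
\item two earlier beams, its \emph{pumps};
\item a new beam, its \emph{signal}, also denoted $g$;
\item one more carrier, its \emph{idler} $g^*$.
\end{itemize}
A signal that is not a pump in the stack is \emph{outgoing}. When one junction is under discussion, we index the pumps by $1,3$, the idler by $2$ and the signal by $4$, and we set $\sigma_1=\sigma_3=1$, $\sigma_2=\sigma_4=-1$. We write $D_j=D_{\xi_j}$ and $v_j=D_j\rho$.

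The \emph{footprint} of $g$ is the part of its hyperplane where the signal's label lies in $E_g$. The \emph{tube} of $g$ has two \emph{branches}, swept out by the forward rays from the footprint with carriers $\xi_4$ and $\xi_2$. The tube of an incoming beam is the union of the rays with label in $E_\beta$.

Let $\cB$ be the set of beams and let $\mathbf e_\beta$ be the standard basis of $\Z^\cB$. Put $\mathbf e_{g^*}=\mathbf e_1+\mathbf e_3-\mathbf e_4$. A \emph{harmonic} is a vector $n\in\Z^\cB$ with $\sum n_\beta=1$, and we set
\[
\xi_n=\sum n_\beta\xi_\beta,\qquad \cQ_n=|\xi_n|^2-\sum n_\beta|\xi_\beta|^2.
\]
Every stack is required to have the following properties.
\begin{itemize}
\item[(S1)] At each junction, $\xi_1,\xi_2,\xi_3,\xi_4$ are the consecutive vertices of a non-degenerate rectangle. The only harmonics with $\cQ_n=0$ are the $\mathbf e_\beta$ and $\mathbf e_{g^*}$.
\item[(S2)] At each junction, $v_1v_3<0$, $v_2v_4<0$, and $2(\sum\sigma_j/v_j)^2<\sum v_j^{-2}$.
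\item[(S3)] The $\rho_g$ are distinct. If a pump $\pi$ of $g$ is itself a signal of the stack, then $(\rho_g-\rho_\pi)v_\pi>0$.
\item[(S4)] Each footprint lies on rays in the cores of both pumps. For each beam $\pi$ we have $\sum_{g}|v_g|M_g<|v_\pi|M_\pi$, summed over the junctions that use $\pi$ as a pump.
\item[(S5)] At each junction there are $c_g>0$ and a quadratic polynomial $q_2$ with $D_2q_2=0$ such that $\sum\sigma_jq_j=\frac12c_g(\rho-\rho_g)^2$.
\item[(S6)] There are times $t^-<t^+<0$, with all footprints strictly between them, as follows. At time $t^-$ the incoming tubes are disjoint and have not reached any hyperplane. For $t^+\leq t\leq0$ the signal branches of the outgoing beams meet no tube or branch except possibly each other. At time $t^+$ they meet neither each other nor the hyperplanes.
\end{itemize}
A junction with $v_1=-v_3\neq0$ and $v_2=-v_4\neq0$ is called \emph{balanced}, and it satisfies (S2). The next two lemmas will provide (S1) and (S5).

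\begin{lemma}[Non-resonance]\label{L:gen}
Choose each signal carrier in turn on the sphere with diameter $[\xi_1,\xi_3]$, and let $\xi_2=\xi_1+\xi_3-\xi_4$. Then \textup{(S1)} holds if a suitable null set is avoided at each choice. With only one junction, any $\xi_4\neq\xi_1,\xi_3$ will do.
\end{lemma}

\begin{proof}
Note that $\cQ_n$ is unchanged by a translation of all carriers. We prove by induction both (S1) and that the carriers of the beams are affinely independent over $\mathbb Q$. Both are clear for two beams, and the second property excludes only countably many values of a new carrier $\xi_4$.

Translate so that $\xi_1+\xi_3=0$, and put $r=|\xi_1|$. Let $n=l\mathbf e_4+n'$ with $l\neq0$, and let $\zeta=\sum n'_\beta\xi_\beta$. Then
\[
\cQ_n=(l^2-l)r^2+2l\,\xi_4\cdot\zeta+|\zeta|^2-\sum n'_\beta|\xi_\beta|^2 .
\]
If $\zeta\neq0$, this vanishes only on a null set of the sphere. If $\zeta=0$, independence gives $n'=\frac{1-l}2(\mathbf e_1+\mathbf e_3)$, so that $\cQ_n=(l^2-1)r^2$. The values $l=\pm1$ correspond to $\mathbf e_4$ and $\mathbf e_{g^*}$.

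With one junction, translate so that $\xi_2=0$. A harmonic $\mathbf e_2+l_1(\mathbf e_1-\mathbf e_2)+l_3(\mathbf e_3-\mathbf e_2)$ then has $\cQ_n=l_1(l_1-1)|\xi_1|^2+l_3(l_3-1)|\xi_3|^2$, which vanishes only at the four vertices.
\end{proof}

Suppose that $\pi$ is the signal of some junction, possibly in another stack. Let $\mathcal L_\pi$ be the line through $\xi_\pi$ and $\xi_{\pi^*}$. A \emph{free change} adds to $q_\pi$ a quadratic polynomial annihilated by $D_\pi$ and $D_{\pi^*}$. This preserves (S5) at the junction $\pi$, because we may subtract the same polynomial from the idler's chirp.

\begin{lemma}[Chirps]\label{L:chirp}
Consider a junction at which $q_1$ and $q_3$ are given.
\begin{itemize}
\item[(a)] If $c=D_2D_4(q_1+q_3)/(v_2v_4)$ is positive, then \textup{(S5)} holds for some $q_4$.
\item[(b)] If $\xi_2,\xi_4\notin\mathcal L_1$, a free change of $q_1$ makes $c$ positive.
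\item[(c)] If $\mathcal L_1$ and $\mathcal L_3$ are not coplanar and neither contains $\xi_2$, then free changes of $q_1$ and $q_3$ give \textup{(S5)} with any prescribed $q_4$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the quadratic polynomial $q_1+q_3-\frac c2(\rho-\rho_g)^2$ is annihilated by $D_2D_4$. Hence it is a sum $q_2+q_4$ with $D_2q_2=D_4q_4=0$.

For (b), add a large multiple of $\pm\ell^2$, where $\ell$ is linear, $D_1\ell=D_{1^*}\ell=0$ and $D_2\ell\,D_4\ell\neq0$.

For (c), it suffices to make the affine function $D_2(q_1+q_3-q_4-\frac12(\rho-\rho_g)^2)$ vanish. For $j=1,3$, free changes of $q_j$ alter it by an arbitrary affine function annihilated by $D_j$ and $D_{j^*}$. These four vector fields are independent, so the two spaces together span all affine functions.
\end{proof}

\section{The proof of Theorems~\ref{T} and~\ref{T2}}\label{S:Proof}

The analytic input is that every stack is realized by an approximate solution.

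\begin{proposition}[Realization of a stack]\label{P}
Given a stack and a smooth $w>0$, there is an approximate solution $U$ of \eqref{sc} on $[t^--1,0]$, supported within $O(\eps)$ of the tubes, with the following properties.
\begin{itemize}
\item $U(t^-)$ is the sum of the waves of the incoming beams.
\item Near the signal branch of each outgoing beam, $U(t^+)$ is the wave of that beam.
\end{itemize}
The estimates are uniform when $\log w$ ranges over a bounded subset of $C^\infty$ and the intensities range over a compact set on which \textup{(S4)} holds.
\end{proposition}

We postpone the proof to Section~\ref{S:P}. By combining finitely many stacks we obtain one step of the cascade. The essential point in the next statement is that $c_0$ does not depend on $K$.

\begin{proposition}[One step of the cascade]\label{P:level}
There are constants $L,C_*,c_0>0$ and $t_0<0$, and two beams with carriers $\pm Le_1$, intensity $1$, profiles $\chi_\pm$ and chirps $q_\pm$, such that the following holds for all large integers $m$. Set
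\[
K=2^{m/2}/L,\qquad R=K/64,\qquad t_1=t_0/(KR).
\]
Let $1\leq M\leq c_0R^{d-2}$, and let $w>0$ be smooth on $\R^d\setminus\{0\}$. Then there is an approximate solution $U$ of \eqref{sc} on a neighborhood of $[t_0,t_1]$, supported in a compact subset of $\{0<|x|\leq C_*\}$, with these properties.
\begin{itemize}
\item[(i)] $U(t_0)$ is the sum of the waves of the two beams.
\item[(ii)] Near $t_1$ we have $U=U'+U''$, where $U'$ is supported in $|x|<2C_*/R$. Moreover, $U'(t_1)$ is the sum of the waves with carriers $\pm KLe_1$, intensity $M$, profiles $\chi_\pm(Ry)$ and chirps $8q_\pm(Ry)$.
\item[(iii)] $U''$ extends to an approximate solution up to $t=0$, supported in $2C_*/R<|x|\leq C_*$.
\end{itemize}
For each $m$, the estimates are uniform in $M$ and for $\log w$ in a bounded subset of $C^\infty(\{0<|x|<2C_*\})$.
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{T} and~\ref{T2}]
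Fix a smooth probability density $\varrho$ supported in $[-1,0]$. We consider coefficients that for $|x|\leq1$ have the form $a=e^{f(\log|x|)}$, where
\begin{equation}\label{class}
f(0)=0,\qquad|f'|\leq2,\qquad|f^{(j)}|\leq\|\varrho^{(j-1)}\|_{L^1}\quad(j\geq2).
\end{equation}
For such $a$ and $r\leq1/(2C_*)$, the functions $w=a(r\,\cdot)/a(r)$ form a family to which the uniformity in Proposition~\ref{P:level} applies.

We will choose integers $k_{m_0}<k_{m_0+1}<\cdots$, with $m_0$ large. For $k_m\leq k<k_{m+1}$, let $R_k$ be the value of $R$ that belongs to $m$. Starting from $r_{k_{m_0}}=1/(2C_*)$, define
\[
\eps_k=2^{-k},\qquad r_{k+1}=r_k/R_k,\qquad\tau_k=\eps_k^6r_k^2,\qquad\Lambda_k^2=\eps_k^{-8}r_k^{-2}/a(r_k).
\]
The substitution $u=\Lambda_kU(t/\tau_k,x/r_k)$ turns \eqref{inls} with $F=0$ into \eqref{sc}, with $\eps=\eps_k$ and $w=a(r_k\,\cdot)/a(r_k)$. We have $\tau_k/\tau_{k+1}=KR$. The function $U'(t_1)$ in (ii) is therefore exactly the initial state (i) of step $k+1$, provided that
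\[
M=\Lambda_{k+1}^2/\Lambda_k^2=2^8R_k^2\,a(r_k)/a(r_{k+1}).
\]
By \eqref{class}, $M\geq1$. We may assume $c_0<1$. Define a step function by
\[
\delta(z)=\log(2^8/c_0)/\log R_k\quad\text{for }\log r_{k+1}\leq z<\log r_k.
\]
It is nondecreasing, at most $\frac12$, and tends to $0$ as $z\to-\infty$. We have $M\leq c_0R_k^{d-2}$ for all large $k$, say $k\geq k_*$, as soon as
\begin{equation}\label{super}
f'(z)\leq d-4-\delta(z)\quad\text{for all sufficiently negative }z.
\end{equation}

Assume \eqref{super}. Apply Proposition~\ref{P:level} for each $k\geq k_*$, and join each $U'$ to the next step by Lemma~\ref{L:glue}. The pieces $U''$ are disjoint from all later steps. Switch on step $k_*$ with a time cutoff just before its initial time, and ignore the error this creates for the moment. We obtain a smooth function $u$ on $\{t<0\}$ whose error in \eqref{inls} is $\sum_kF_k$. Here $F_k$ comes from step $k$ and from the gluing at its end, and it is smooth up to $t=0$.

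In the variables of step $k$, this error is $O(\eps_k^\infty)$, with constants that depend only on $m$. Since $r_k\gtrsim R_k^{-k}$, returning to the original variables multiplies its $C^m$ norm by at most $\eps_k^{-C(m)}$. We may therefore choose the $k_m$, independently of $a$, so large that
\[
\|F_k\|_{C^m}\leq2^{-k}\quad\text{for }k_m\leq k<k_{m+1}.
\]
Thus the total error $F$, which now includes that of the initial cutoff, is smooth and compactly supported on $\{t\leq0\}$. Extend it to a function in $C_c^\infty$. A translation in time at the end will give the form stated in the theorems.

The part of $u$ made of the steps from $k$ onward is supported in $|x|\leq C_*r_k$, and it is disjoint from the rest of $u$. It starts with $\int|u|^2\sim\Lambda_k^2r_k^d$, and it solves the equation up to a negligible error. Its $L^2$ norm therefore keeps this size. By H\"older's inequality and Sobolev embedding, for $t_0\tau_k/2\leq t<0$ and $0<s<d/2$,
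\begin{equation}\label{lower}
\|u(t)\|_{L^\infty}^2\gtrsim\Lambda_k^2\geq\eps_k^{-8},\qquad
\|u(t)\|_{\dot H^s}^2\gtrsim\eps_k^{-8}\,r_k^{d-2-2s}/a(r_k).
\end{equation}

The coefficient $|x|^{-b}$ with $4-d<b<2$ satisfies \eqref{class} and \eqref{super}. Taking $s=s_c$ in \eqref{lower} gives the blowup in Theorem~\ref{T}. For Theorem~\ref{T2}, extend $\delta$ by a constant to the right and take $f'=d-4-\delta*\varrho$. This also satisfies \eqref{class} and \eqref{super}. Now $a(r)=r^{d-4-o(1)}$, so the second bound in \eqref{lower} diverges for every $1<s<d/2$. Blowup in $H^s$ for larger $s$ follows.

Finally, let $v$ be another solution in the uniqueness class. Since $a\lesssim1+|x|^{-2}$, Hardy's inequality shows that $\partial_tv\in L^\infty_{\mathrm{loc}}H^{-1}$. Hence
\[
\tfrac{d}{dt}\|v-u\|_{L^2}^2=2\int a\,(|v|^2-|u|^2)\Im\bigl(u\,\overline{(v-u)}\bigr)\,dx .
\]
On $[0,T']$ with $T'<T$, the coefficient $a$ is bounded on $\supp u$. Gr\"onwall's inequality gives $v=u$.
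\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:level}]
We use three kinds of stack. A \emph{distributor} divides the two given beams into $2^{d+2}$ beams. These feed four binary trees of \emph{compressors}, which are stacks with one junction and which reduce the size of the beams. The four resulting beams feed two \emph{accelerators}, each of which emits one of the beams in (ii). Until Step~6, all junctions are balanced, and we ignore both the chirps and the second half of (S1). Steps~1 and~2 are independent of $m$.

\medskip\noindent\emph{Step 1: the rays of the compressors.}
Let $\kappa=1000d$, $V=\kappa(e_1+e_2)$ and $p_\pm=\mp e_1$. Let $\Gamma\subset\R^d$ be the union of the $x_1$-axis and the lines through $p_+$ and $p_-$ in the directions $e_2$, $e_3$, $e_2+e_3$, $e_2-e_3$. Through each point $(0,p_\pm)$ draw the two rays with carriers $V+\sqrt2e_1$ and $V-\sqrt2e_1$. For $-\frac1{10}\leq t\leq0$, these four rays miss the time axis and meet only at those two points.

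Working backward, we grow a binary tree of depth $d$ from each of the four rays. Given a ray with carrier $\xi$, choose unit vectors $\nu,\sn,\sfp$ with $\sn\cdot\nu=0$ and $\sfp\cdot\nu\neq0$. Place a junction on the ray, at a time in $(-\frac1{10},0)$ earlier than the junction that this ray feeds, with
\[
\xi_4=\xi,\qquad\xi_2=\xi-2\sn,\qquad\xi_1=\xi-\sn+\sfp,\qquad\xi_3=\xi-\sn-\sfp.
\]
Then repeat on the rays of the two pumps. At depth one take $\nu=e_1$. At greater depth, take $\nu$ orthogonal to all the differences $\xi_4-\xi_{\mathrm{pump}}$ already met along that path in the tree. There are at most $d-1$ of these.

By making $\sn$ and $\sn\pm\sfp$ avoid finitely many directions, and the junction avoid finitely many positions, we can arrange the following.
\begin{itemize}
\item The three new lines miss the time axis and all earlier lines, except the signal's.
\item At time $0$ they miss $\Gamma$.
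\item At depth greater than one, $\sn$ is not parallel to a side of the rectangle of the junction that the signal feeds.
\end{itemize}
Indeed, as the junction slides along its ray, each new line sweeps out a plane. This plane contains a given earlier line for at most one direction of $\sn$ or $\sn\pm\sfp$, and otherwise it meets that line at most once. Likewise, the position at time $0$ sweeps out a line that we may take non-parallel to the lines of $\Gamma$.

The $2^{d+2}$ deepest pumps will be called the \emph{leaves}. Their carriers lie within $2d+2$ of $V$.

\medskip\noindent\emph{Step 2: the distributor.}
Take $X\gg\kappa$ and $L\gg\kappa$, and put $t_*=-X/(2\kappa)$. We use $\rho=x_1$, and for now all hyperplanes are $\{x_1=-X\}$. The leaves cross this hyperplane at points with
\begin{equation}\label{box}
|t-t_*|<|t_*|/50,\qquad|x'+Xe_2|<X/25,
\end{equation}
where $x'=(x_2,\dots,x_d)$. Choose $\chi_\pm$ so that their cores contain all rays through the closure of this set, while their tubes lie in $\{|x'+Xe_2|\leq X/4\}$. Choose $t_0$ so early that at time $t_0$ the two tubes are far from the hyperplane, on opposite sides.

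Each leaf, with carrier $(\xi^1,\xi')$, is made the signal of a junction with pumps $(\pm\mu,\xi'+ze_3)$ and idler $(-\xi^1,\xi'+2ze_3)$. Here $\mu,z>0$ solve
\[
\mu^2=(\xi^1)^2+z^2,\qquad\mu^2+|\xi'+ze_3|^2=L^2,
\]
so that both are close to $L/\sqrt2$. Each of these pumps, with carrier $\xi$ say, is in turn the signal of a junction with pumps $\pm Le_1$ and idler $-\xi$.

The auxiliary carriers just introduced have $x_2$-component at most $1.01\kappa$ and $x_3$-component at least $L/2$, in absolute value. A ray with such a carrier that starts in \eqref{box} has $x_2<-0.6X$ for $t\leq0.7t_*$, and $|x_3|>X$ afterward. So all tubes of the distributor avoid $\{|x|\leq X/2\}$, except the signal branches of the leaves. For $t_*/8\leq t\leq0$ the leaves and the compressors lie in $\{|x|\leq X/4\}$.

\medskip\noindent\emph{Step 3: the accelerators.}
Fix a sign $\pm$. We use $\rho=x_1-2\kappa t$, and for now all hyperplanes are $\{\rho=\mp1\}$. In this step, carriers are written relative to $V$ as pairs $(\xi^1,\zeta)$, with $\zeta$ in the $(x_2,x_3)$-plane identified with $\mathbb C$. The outgoing beam is the one prescribed in (ii). Its relative carrier is $\xi^{\mathrm{out}}=\pm KLe_1-V$. Choose $\mu,\zeta_0>0$ with
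\[
\mu^2+\zeta_0^2=|\xi^{\mathrm{out}}|^2,\qquad\mu^2+2^{-m}\zeta_0^2=2 .
\]
Then $\mu\to1$ as $m\to\infty$.

The last junction has signal $\xi^{\mathrm{out}}$, idler $-\xi^{\mathrm{out}}$, and pumps $(\mu,\zeta_0)$ and $(-\mu,-\zeta_0)$. For $m$ generations backward, each beam $(\xi^1,\zeta)$ with $\xi^1=\pm\mu$ is the signal of a junction with
\[
\xi_2=(-\xi^1,0),\qquad\xi_1=(\mu,\tfrac{1+i}2\zeta),\qquad\xi_3=(-\mu,\tfrac{1-i}2\zeta).
\]
This leaves $2^{m+1}$ beams with $|\xi|=\sqrt2$. Each is the signal of a junction with idler $-\xi$, whose pumps are the two incoming beams $\sqrt2e_1$ and $-\sqrt2e_1$.

\medskip\noindent\emph{Step 4: profiles and intensities.}
These are also chosen backward. Suppose that the signal of a junction is known. The projection of its footprint along the rays of a pump $j$ is an ellipsoid of volume $|v_j/v_4||E_4|$. If the pump is used only once, we dilate this ellipsoid by $1+\eta$ to obtain $E_j$, and we put $M_j=(1+\eta)|v_4/v_j|M_4$. With a suitable profile this gives (S4), and the mass increases only by the factor $(1+\eta)^{d+1}$. We take $\eta$ so small, depending on $m$, that the product of all such factors along any path is at most $2$. Constants in this step are independent of $m$ and of the parameter $\gamma$ below.

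It suffices to treat $M=c_0R^{d-2}$, since lowering the outgoing intensity preserves (S4). The outgoing beam of an accelerator then has mass $\sim c_0R^{-2}$. Its footprint lies within $O(K^{-1})$ of $(0,p_\pm)$ and has extent $\sim K^{-2}$ in time. All other footprints of the accelerator are slight dilates of it. Each incoming beam of the accelerator serves $2^{m+1}\sim R^2$ junctions. It may therefore be chosen with
\begin{equation}\label{source}
\text{mass}\lesssim c_0,\qquad|E|\sim K^{-d-1},\qquad\operatorname{diam}E\lesssim K^{-1},
\end{equation}
and with $E$ of width $\lesssim K^{-2}$ in the direction $e_1$. We translate each tree of compressors by $O(K^{-1})$ so that its final ray passes through the center of $E$.

Let $\gamma>0$ be small. For a compressor, take the junction point as origin and use the hyperplane
\[
\rho=(\nu+\vartheta\sn)\cdot\bigl(x-2(\xi-\sn)t\bigr)=0,
\]
where $\vartheta=K^{-2}/\gamma$ at depth one and $\vartheta=K^{-1}/\gamma$ otherwise. For large $m$ the junction is balanced, with $v_4=2\vartheta$ and $|v_1|\sim1$. The map from the signal's label to the label of a pump is
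\[
y\mapsto y-(\vartheta^{-1}\nu\cdot y+\sn\cdot y)(\sn\mp\sfp).
\]
By the choice of $\nu$, the maps at smaller depth do not change $\nu\cdot y$. Hence $|\nu\cdot y|\lesssim\gamma\vartheta$ on the signal's ellipsoid. By induction, all ellipsoids and footprints in the tree have diameter $O(\gamma)$. Each map multiplies volumes by $\sim\vartheta^{-1}$. By \eqref{source}, the leaves thus have volume $\gtrsim\gamma^d$ and intensity $\lesssim c_0\gamma^{-d}$.

The auxiliary beams of the distributor obey the same bound, and their number is fixed. So (S4) also holds for its two incoming beams, once $c_0$ is small in terms of $\gamma$.

\medskip\noindent\emph{Step 5: separation.}
For the distributor take $t^-=t_0$ and $t^+=t_*/8$. For the accelerators take $t^+=t_1$. For the deepest compressors take $t^-=t_*/8$. For any other compressor or accelerator, let $t^-$ be a fixed time shortly before its junction point from Step~1. The time $t^+$ of a compressor is the time $t^-$ of the stack that it feeds.

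We now fix $\gamma$ small, then $c_0$, and then take $m$ large. The tubes of the compressors lie within $O(\gamma)$ of the lines of Step~1. They therefore meet only near the intended junctions, avoid the time axis, and stay away from $\Gamma$ near $t=0$. The signal of a compressor has left its hyperplane by time $t^+$, because $\rho=2\vartheta t+O(\gamma\vartheta)$ on it, with $t$ measured from the junction.

The signals and idlers of the accelerators exist only for $-t\lesssim K^{-1}$, and they stay within $O(K^{-1})$ of $\Gamma\cap\{|x|\leq3\}$. The outgoing beam runs from $p_\pm$ toward the origin, along a rescaled copy of the tube of $\chi_\pm$. In particular it avoids $x=0$. The last idler runs in the opposite direction, and all the others stay near the plane $x_1=\mp1$.

Together with Step~2, this gives (S6). It also shows that different stacks have disjoint tubes, if an incoming beam is counted only after $t^-$ and an outgoing signal branch only before $t^+$. All tubes lie in a ball $\{|x|<C_*\}$, with $C_*$ independent of $m$. Near $t=0$, all but the two final beams stay a fixed distance from the origin.

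\medskip\noindent\emph{Step 6: perturbation and chirps.}
Conditions (S2), (S4), (S6) and the separation properties survive small changes of the hyperplanes and carriers. In the distributor and the accelerators, move the hyperplane of each non-incoming pump slightly upstream of the junction that it feeds, by distinct and rapidly decreasing amounts. This gives (S3).

Next, perturb the carriers of these three stacks as in Lemma~\ref{L:gen}. By avoiding further null sets, we ensure that $\xi_2,\xi_4\notin\mathcal L_\pi$ whenever the pump $\pi$ is a signal of the same stack. We also ensure that $\mathcal L_1$ and $\mathcal L_3$ are not coplanar at the last junction of each accelerator. This is possible because these lines pass through the distinct centers of two spheres, in directions that we are free to perturb. Translate all carriers of each accelerator by a small vector, so that its outgoing carrier is again exactly $\pm KLe_1$.

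The leaves and the incoming carriers of the accelerators have now moved slightly, and we reconnect them. Going forward through a tree of compressors, choose each signal on its sphere, close to its old position and with $\xi_2,\xi_4\notin\mathcal L_1$. At the last compressor $\xi_4$ is prescribed, so we must solve $(\xi_4-\xi_1)\cdot(\xi_4-\xi_3)=0$. We do this by sliding $\xi_1$ along its own sphere. The implicit function theorem applies because, by Step~1, the normal $\sn$ of that sphere is not parallel to $\xi_4-\xi_3$. Now (S1) holds in every stack.

We choose the chirps going forward, starting from $q_\pm=-y_1^2$. At a junction with pumps $\pm Le_1$, the labels of the pumps satisfy $D_2y_1\,D_4y_1\approx4(L^2-\mu^2)>0$. Since $v_2v_4<0$, Lemma~\ref{L:chirp}(a) applies. At junctions whose pumps are used only once, we apply parts (b) and (a).

For an incoming beam of an accelerator, the line $\mathcal L$ is nearly orthogonal to $e_1$, because $\nu=e_1$ at depth one. So we may make a free change $-A\ell^2$ with $\ell$ close to $y_1$. At every junction that this beam serves, $D_2\ell\,D_4\ell\approx4(2-\mu^2)>0$, and part (a) applies for large $A$. At the last junction of each accelerator, part (c) gives the chirp prescribed in (ii).

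Finally, apply Proposition~\ref{P} to each stack, after modifying $w$ away from its tubes. Discard the outgoing beams of the distributor and the compressors after $t^+$, and join them to the next stacks by Lemma~\ref{L:glue}. The supports are otherwise disjoint, so the sum is an approximate solution. We let $U'$ be the two final beams and $U''$ the rest.
\end{proof}

\section{Proof of Proposition~\ref{P}}\label{S:P}

We are given a stack, and we must realize it to all orders in $\eps$. We begin with the idea.

\begin{remark}\label{Explain}
By (S5), the four waves of a junction are resonant only in a layer of thickness $\eps$ around its hyperplane. A ray spends time $\eps$ in this layer, which is long compared with the nonlinear time $\eps^2$. The amplitudes can therefore follow a family of equilibria that runs from pure idler on one side to pure signal on the other. Since $v_2v_4<0$, both waves move away from the layer. Neither has to arrive from the past, and the signal can be prescribed freely.

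The price is instability. Such a state grows from seeds that are smaller than every power of $\eps$, and our bound on the linearized flow is only $e^{C\eps^{-2}}$. This is why we do not correct the $O(\eps^\infty)$ error to obtain an unforced solution.
\end{remark}

\subsection*{Weights and function classes}
Fix a constant vector field $\partial$ with $\partial\rho=1$, and write $D_j=v_j(\partial+T_j)$ with $T_j\rho=0$. We work in a bounded slab in $\rho$ that contains the relevant parts of the tubes. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Define
\[
\Theta_g=\Theta\bigl(\sgn(v_g)(\rho-\rho_g)/\eps\bigr),\qquad\tD_g=\partial+\Theta_gT_g+(1-\Theta_g)T_{g^*}.
\]
For an incoming beam put $\Theta_\beta=1$ and $\tD_\beta=\partial+T_\beta$. From now on, $\chi_\beta$ denotes the solution of $\tD_\beta\chi_\beta=0$ that agrees with the profile where $\Theta_\beta=1$. It is supported within $O(\eps)$ of the tube.

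The \emph{base} of $\beta$ is the slice of its tube at $t^-$ if $\beta$ is incoming, the slice of its signal branch at $t^+$ if it is outgoing, and $\{\rho=\rho_\beta\}$ otherwise. Choose disjoint intervals $J_g$ around the $\rho_g$ that avoid the bases of the incoming and outgoing beams. By (S3) and (S4), we may assume that $\chi_1=\chi_3=1$ on $\supp\chi_g$ for $\rho\in J_g$. Whenever we introduce a cutoff $\psi(\rho)$ supported in $J_g$, we afterward shrink $J_g$ slightly so that $\psi=1$ on it.

For given $\rho$, the \emph{main mode} of $\beta$ is $\mathbf e_\beta$ if $\Theta_\beta>\frac12$, and $\mathbf e_{\beta^*}$ otherwise. The main modes are called \emph{active}, and so are both $\mathbf e_g$ and $\mathbf e_{g^*}$ over $J_g$. All other harmonics are \emph{passive}.

The main modes form a basis of $\Z^\cB$. If $n$ has coordinates $l_\beta$ in this basis, we set $W_n=\prod\chi_\beta^{|l_\beta|}$. When the main mode of $g$ switches, $l_g$ changes sign and the coordinates of its pumps are shifted by $l_g$. This does not affect $W_n$, by the choice of $J_g$. For $n=n'-n''+n'''$ we have
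\begin{equation}\label{weights}
W_{n'}W_{n''}W_{n'''}=W_n\prod\chi_\beta^{2p_\beta}\quad\text{with integers }p_\beta\geq0.
\end{equation}

Let $\rr(\rho)$ be smooth, equal to $(\eps^2+(\rho-\rho_g)^2)^{1/2}$ on $J_g$, and comparable to $1$ elsewhere. For a weight $W$, let $S(W)$ be the class of real functions $f$ on $\{W>0\}$ with
\[
|(\rr\partial)^l\partial_{\mathrm{tan}}^\alpha f|\lesssim_{l,\alpha}(|\log\eps|+|\log W|)^{C(l,\alpha)},
\]
where $\partial_{\mathrm{tan}}$ denotes derivatives along the level sets of $\rho$. We write $S$ when the weight is that of the mode under discussion. Note that $\nabla\log\chi_\beta\in S(\chi_\beta)$, and that functions in $WS(W)$ extend smoothly by zero. Integration along the curves of $\tD_\beta$, on which $\chi_\beta$ is constant, gives:
\begin{itemize}
\item[(T)] If $\tD_\beta f\in\rr^{-1}S(\chi_\beta)$ and $f=0$ on the base, then $f\in S(\chi_\beta)$. If $\tD_\beta f\in S(\chi_\beta)$, then also $\nabla_{t,x}f\in S(\chi_\beta)$.
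\end{itemize}
We measure amplitudes and errors in the classes
\[
\cR_n^k=W_n\bigl(\eps^kS+i\eps^{k+2}\rr^{-1}S\bigr).
\]
By \eqref{weights} and $\rr\geq\eps$, the exponents $k$ add in cubic products. The operator $i\eps^2\nabla_{t,x}$ preserves each $\cR_n^k$.

\subsection*{The ansatz}
Define functions $h_\beta(\rho)$ inductively. Put $h_\beta=0$ for incoming beams. For a signal, let $h_g=0$ where $\Theta_g=1$, and
\[
h_g'=(1-\Theta_g)\mu_g,\qquad\mu_g=h_1'+h_3'+c_g(\rho-\rho_g).
\]
Set $\phi_n^0=\sum n_\beta(q_\beta+h_\beta)$. By (S5), at each junction,
\begin{equation}\label{phase0}
(\partial+T_4)\phi_4^0=(1-\Theta_g)\mu_g,\qquad(\partial+T_2)\phi_2^0=\Theta_g\mu_g,
\end{equation}
and $\sum\sigma_jT_j\phi_j^0=-c_g(\rho-\rho_g)$. We claim that
\begin{equation}\label{sign}
\mu_g/(\rho-\rho_g)\sim1 .
\end{equation}
Indeed, let a pump $\pi$ be a signal. By (S3), $h_\pi'$ vanishes on the side of $\rho_\pi$ that contains $\rho_g$, apart from the layer $|\rho-\rho_\pi|\leq\eps$, where it is $O(\eps)$. On the other side, by induction, it has the sign of $\rho-\rho_\pi$, which is the sign of $\rho-\rho_g$. Since $c_g>0$, this proves \eqref{sign}.

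We look for $U$ as a finite sum
\[
U=\sum_nu_n\exp\Bigl\{i\eps^{-6}\Bigl(\xi_n\cdot x-t\sum n_\beta|\xi_\beta|^2\Bigr)+i\eps^{-3}\phi_n\Bigr\},\qquad\phi_n=\phi_n^0+\eps s_n .
\]
The real functions $s_n$ are defined on $\{W_n>0\}$, depend linearly on $n$, and satisfy $s_n,\nabla_{t,x}s_n\in S$. They are determined by their values on the main modes, subject to $s_2+s_4=s_1+s_3$ over $J_g$. The $n$th coefficient of the error in \eqref{sc}, multiplied by $\eps^2$, is
\begin{equation}\label{res}
\cE_n=-(p_n+D_ns_n)u_n+i\eps^2D_nu_n-\eps^2(\nabla\phi_n-i\eps^3\nabla)^2u_n-w\,(u\bar uu)_n .
\end{equation}
Here $D_n=D_{\xi_n}$, $p_n=\eps^{-4}\cQ_n+\eps^{-1}D_n\phi_n^0$, and $(u\bar uu)_n=\sum_{n'-n''+n'''=n}u_{n'}\bar u_{n''}u_{n'''}$.

We will construct leading amplitudes $r_j\in\chi S$ for the active modes, where $\chi$ is the weight of the mode. They will satisfy $r_j\sim\chi$ for a main mode and $r_j\sim\chi\eps/\rr$ for the other active mode of a junction. All our approximations will obey
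\begin{equation}\label{adm}
u_j\in r_j\bigl(1+\eps S+i\eps^2\rr^{-1}S\bigr)\ \text{ for active }j,\qquad u_n\in\cR_n^1\ \text{ for passive }n.
\end{equation}
Our goal is to achieve $\cE_n\in\cR_n^k$ for all $n$, for each $k\geq1$.

\subsection*{Three observations}
First, the passive modes are easy to correct. By (S1), \eqref{phase0} and \eqref{sign}, we have $1/p_n\in\eps S$ wherever $n$ is passive. Suppose that all $\cE_n\in\cR_n^k$. Adding $\cE_n/p_n\in\cR_n^{k+1}$ to a passive $u_n$ removes $\cE_n$, and by \eqref{res} all other changes lie in $\cR^{k+1}$. For the non-main mode of $g$, we multiply this correction by a cutoff that vanishes on a slightly smaller interval, which becomes the new $J_g$. Thus it is enough to improve the active errors, provided that the passive errors stay in $\cR^k$.

Second, for an active mode define
\[
A_j=-r_j^{-2}\Re(\bar u_j\cE_j),\qquad B_j=2\eps^{-2}\Im(\bar u_j\cE_j).
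\]
We say that these have \emph{order $k$} if
\[
A_j\in\eps^k(\chi/r_j)S,\qquad B_j\in\eps^k\rr^{-1}\chi r_jS.
\]
This holds if $\cE_j\in\cR_j^k$. If in addition they have order $k+1$, then $\cE_j\in\cR_j^{k+1}$, because $|u_j|^2/r_j^2\in1+\eps S$.

The main modes are linearly independent. So the only cubic interactions among active modes are the trivial ones and, over $J_g$, that of the junction $g$. Put $I_j=r_j^2$ and
\[
H=w\Bigl[\Bigl(\sum I_j\Bigr)^2-\tfrac12\sum I_j^2+4\sqrt{I_1I_2I_3I_4}\Bigr],\qquad\Omega_j=\frac{\partial H}{\partial I_j}.
\]
The sums run over the active modes, and the last term is present only over $J_g$. Set $\sigma_j=0$ for modes that do not belong to that junction. From \eqref{res} and \eqref{adm} we find, modulo order $1$,
\begin{equation}\label{AB}
A_j\equiv\eps^{-1}D_j\phi_j+\Omega_j,\qquad B_j\equiv D_j|u_j|^2+\sigma_jY,
\end{equation}
where $Y=4\eps^{-2}w\Im(u_1\bar u_2u_3\bar u_4)$. The omitted terms come from passive amplitudes, from the third term of \eqref{res}, from $\eps^2\Im(\bar u_jD_ju_j)$, and from the relative corrections in \eqref{adm}. Each gains a factor $\eps$. Near the ends of $J_g$, the junction terms contribute only at order $1$ to the equations of the main modes.

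Third, $Y$ can be adjusted freely. Let $k\geq0$, and let
\begin{equation}\label{Yclass}
Y^\sharp\in\eps^k\rr^{-1}(\eps/\rr)\chi_g^2S
\end{equation}
be supported over $J_g$. Since $r_1r_2r_3r_4\sim\chi_g^2\eps/\rr$, the function $\theta=\eps^2Y^\sharp/(4wr_1r_2r_3r_4)$ lies in $\eps^{k+2}\rr^{-1}S$. Multiply $u_2$ by $1-i\Theta_g\theta$ and $u_4$ by $1-i(1-\Theta_g)\theta$. This preserves \eqref{adm}. Modulo order $k+1$, it adds $\sigma_jY^\sharp$ to $B_j$ and leaves $A_j$ unchanged.

\subsection*{The form of the equations}
We parametrize the intensities by a flux $P_\beta\in\chi_\beta^2S$ for each beam, and a function $\omega_g\in(\eps/\rr)^2\chi_g^2S$ supported over $J_g$ for each junction:
\begin{equation}\label{param}
v_\beta I_\beta=\Theta_\beta P_\beta+\omega_\beta-\sum_{g\text{ uses }\beta}\omega_g,\qquad v_{g^*}I_{g^*}=-(1-\Theta_g)P_g+\omega_g .
\end{equation}
Here $\omega_\beta=0$ for incoming beams. Over $J_g$, dropping the index $g$, we get
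\begin{equation}\label{DI}
\begin{aligned}
D_4I_4&\equiv\Theta\tD P+\Theta'P+\partial\omega,\\
D_2I_2&\equiv-(1-\Theta)\tD P+\Theta'P+\partial\omega,\\
D_\pi I_\pi&\equiv\tD_\pi P_\pi-\partial\omega\qquad(\pi=1,3),
\end{aligned}
\end{equation}
where $\Theta'=\partial\Theta_g$. The omitted terms are $T_j\omega$ and $\Theta(1-\Theta)(T_4-T_2)P$, which have order $1$. For any other main mode, $D_jI_j=\pm\tD_\beta P_\beta$, with the minus sign for an idler.

We group the $A_j$ as follows:
\[
\widehat A_\beta=\Theta_\beta\frac{A_\beta}{v_\beta}-(1-\Theta_\beta)\frac{A_{\beta^*}}{v_{\beta^*}},\qquad A_g^\perp=\sum_{j=1}^4\sigma_j\frac{A_j}{v_j}\quad\text{over }J_g.
\]
The $A_j$ have order $k$ if and only if $\widehat A_\beta\in\eps^kS$ and $A_g^\perp\in\eps^k(\rr/\eps)S$. The phases $s$ enter $\widehat A_g$ through
\begin{equation}\label{sphase}
\tD_gs_4-(1-\Theta_g)(\partial+T_2)(s_1+s_3).
\end{equation}
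Where $\Theta_g=0$, this is $-(\partial+T_2)s_2$, and beyond $J_g$ we use $s_2$ as the unknown. By (T), treating pumps before their signals, we can make all the expressions \eqref{sphase} equal to given functions in $S$, with zero data on the bases. The same holds for $\tD_\beta s_\beta$ when $\beta$ is incoming.

On the other hand, $\sum\sigma_j\phi_j=0$, so normal derivatives cancel in $A^\perp_g$. Modulo order $1$,
\begin{equation}\label{perp}
A_g^\perp\equiv-c_g\frac{\rho-\rho_g}{\eps}+\sum\sigma_jT_js_j+\Phi,\qquad\Phi=\sum\sigma_j\frac{\Omega_j}{v_j}=-\frac{\partial H}{\partial\omega_g}.
\end{equation}

\subsection*{The leading order}
Solve
\[
\tD_\beta P_\beta=-\sum_{g\text{ uses }\beta}\Theta_g'P_g,\qquad P_\beta=v_\beta M_\beta\chi_\beta^2\ \text{ on the base},
\]
treating signals before their pumps. Over $J_g$ we have $P_g=v_gM_g\chi_g^2$. A pump that crosses the layer of $g$ loses at most $|v_g|M_g$ from $|P_\pi|$. By (S4), therefore, $P_\beta/(v_\beta\chi_\beta^2)\sim1$.

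Next, choose $s$ so that the leading part of each $\widehat A_\beta$ vanishes when $\omega=0$ and the square root is omitted from $H$. By \eqref{phase0}, $\phi^0$ does not contribute to $\widehat A_\beta$. The functions $P$ and $s$ satisfy the bounds that define $S$ without any logarithms.

We now determine $\omega$ over $J_g$, in the form $\omega=P(\sin^2\alpha-\Theta)$ with $0<\alpha<\frac\pi2$. Then
\[
v_4I_4=P\sin^2\alpha,\qquad v_2I_2=-P\cos^2\alpha,\qquad v_\pi I_\pi=P_\pi+\Theta P-P\sin^2\alpha.
\]
By (S4), $I_1\sim I_3\sim1$ for every $\alpha$. Put $G=\sqrt{I_1I_2I_3I_4}$ and $y_j=\partial_\omega\log I_j=-\sigma_j/(v_jI_j)$. We compute
\[
\partial_\omega\Phi=w\Bigl[\sum v_j^{-2}-2\Bigl(\sum\frac{\sigma_j}{v_j}\Bigr)^2\Bigr]+wG\Bigl[2\sum y_j^2-\Bigl(\sum y_j\Bigr)^2\Bigr].
\]
The first bracket is positive by (S2). Also by (S2), two of the $y_j$ are positive and two are negative. Number the pumps so that $y_1$ has the sign of $y_4$. The second bracket then equals
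\[
(y_4-y_1)^2+(y_2-y_3)^2+2|y_1+y_4|\,|y_2+y_3|.
\]
We have $Py_4=\sin^{-2}\alpha$ and $Py_2=-\cos^{-2}\alpha$, while $Py_1$ and $Py_3$ are bounded. So this bracket is comparable to $P^{-2}(\sin\alpha\cos\alpha)^{-4}$, and
\begin{equation}\label{mono}
\partial_\omega\Phi\sim|P|^{-1}(\sin\alpha\cos\alpha)^{-3}.
\end{equation}

In terms of $\tau=\log\tan\alpha$, this says that $\sgn(v_4)\partial_\tau\Phi\sim\cosh\tau$, uniformly as $P\to0$. Explicitly,
\[
\Phi=4w\sgn(v_4)\sqrt{I_1I_3/|v_2v_4|}\,\sinh\tau+\Phi_0,
\]
where $\Phi_0$ is smooth and bounded in $\alpha$ and the fluxes. Hence there is a unique $\tau$ for which the right side of \eqref{perp} vanishes. Since $c_g>0$, it satisfies $e^{\tau}\sim\rr/\eps$ on the signal's side of the hyperplane and $e^{-\tau}\sim\rr/\eps$ on the idler's side. Implicit differentiation shows that all derivatives of $\tau$ with respect to $\rr\partial$ and $\partial_{\mathrm{tan}}$, of positive order, are bounded.

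It follows that $\omega\in(\eps/\rr)^2\chi_g^2S$. Replace $\omega$ by $\psi^2\omega$ for a cutoff $\psi$, define $I_j$ by \eqref{param}, and set $u_j=r_j=\sqrt{I_j}$ for the modes $\mathbf e_\beta$ and $\mathbf e_{g^*}$. All other $u_n$ are zero. The $r_j$ have the sizes announced above, and all $\cE_n$ lie in $\cR_n^0$.

Restoring $\omega$ and the square root changes each $\widehat A_\beta$ by an element of $(\eps/\rr)S$. By (T), we can cancel this with a change of $s$ that lies in $\eps S$ and has gradient in $S$. Its effect on \eqref{perp} has order $1$. So all $A_j$ have order $1$.

By \eqref{DI} and the equation for $P$, we have $D_jI_j\equiv-\sigma_j(\Theta'P+\partial\omega)$ modulo order $1$. The function $\Theta'P+\partial\omega$ belongs to the class \eqref{Yclass} with $k=0$. Using it, after a cutoff, as $Y^\sharp$ makes all $B_j$ of order $1$. Correcting the passive modes now gives $\cE_n\in\cR_n^1$ for all $n$.

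\subsection*{The inductive step}
Suppose that $\cE_n\in\cR_n^k$ for all $n$, with $k\geq1$. We add $\delta s$ to $s$ and multiply each active $u_j$ by $1+\delta I_j/(2r_j^2)$. Here $\delta I$ is given by \eqref{param} in terms of $\delta P$ and $\delta\omega$, and
\[
\delta s,\ \nabla_{t,x}\delta s\in\eps^kS,\qquad\delta P_\beta\in\eps^k\chi_\beta^2S,\qquad\delta\omega_g\in\eps^k(\eps/\rr)^2\chi_g^2S.
\]
Then $\delta I_j\in\eps^kr_j^2S$, so \eqref{adm} is preserved and all errors stay in $\cR^k$. The terms omitted from \eqref{AB}, and the terms that are nonlinear in the corrections, change only at order $k+1$. Modulo order $k+1$, therefore,
\begin{equation}\label{lin}
\delta A_j\equiv D_j\delta s_j+\sum_l\frac{\partial\Omega_j}{\partial I_l}\delta I_l,\qquad\delta B_j\equiv D_j\delta I_j+\sigma_j\delta Y .
\end{equation}
In the first formula we have used that $A_j$ already has order $1$. The function $\delta Y$ lies in the class \eqref{Yclass}. We choose the corrections in four stages.

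\smallskip\noindent(1) \emph{Fluxes.} At each junction, take a cutoff $\psi$ and set
\[
B_4^\flat=(\Theta+(1-\Theta)\psi)B_4,\qquad B_2^\flat=(1-\Theta+\Theta\psi)B_2,
\]
and $B_g^*=\Theta B_2^\flat+(1-\Theta)B_4^\flat$. The function $B_g^*$ is supported over $J_g$ and lies in the class \eqref{Yclass}. For an incoming beam let $B^\flat_\beta=B_\beta$ and $B^\flat_{\beta^*}=0$. Treating signals before their pumps, solve
\begin{equation}\label{dP}
\tD_\beta\delta P_\beta=B^\flat_{\beta^*}-B^\flat_\beta-\sum_{g\text{ uses }\beta}\bigl(\Theta_g'\delta P_g+B_g^*\bigr),
\end{equation}
with zero data on the bases. The right side lies in $\eps^k\rr^{-1}\chi_\beta^2S$. Applying (T) to $\delta P_\beta/\chi_\beta^2$ gives the required bound.

\smallskip\noindent(2) \emph{Phases.} With this $\delta P$ and with $\delta\omega=0$, each $\widehat A_\beta$ lies in $\eps^kS$. Choose $\delta s$ to cancel these terms, using \eqref{sphase}.

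\smallskip\noindent(3) \emph{The layer.} At this point $A_g^\perp\in\eps^k(\rr/\eps)S$. Set $\delta\omega_g=-\psi A_g^\perp/\partial_\omega\Phi$. By \eqref{mono}, $1/\partial_\omega\Phi\in(\eps/\rr)^3\chi_g^2S$, so $\delta\omega_g$ lies in the required class. It cancels $A_g^\perp$ modulo order $k+1$ where $\psi=1$.

The formula for $H$ shows that $\delta\omega$ changes each $\widehat A_\beta$ by an element of $\eps^k(\eps/\rr)S$. By (T), a further change of $s$ that lies in $\eps^{k+1}S$, with gradient in $\eps^kS$, cancels this. Only tangential derivatives of $s$ occur in \eqref{perp}, so $A_g^\perp$ is affected only at order $k+1$. All $A_j$ now have order $k+1$.

\smallskip\noindent(4) \emph{The exchange term.} By the third observation, we can adjust the total change in $Y$ to be
\[
\delta Y=\Theta'\delta P_g+\partial\,\delta\omega_g+B_g^*
\]
where $\psi=1$, without disturbing the $A_j$. By \eqref{DI}, applied to $\delta P$ and $\delta\omega$, and by \eqref{dP},
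\[
D_4\delta I_4-\delta Y\equiv-B_4^\flat,\qquad D_2\delta I_2-\delta Y\equiv-B_2^\flat,\qquad D_\pi\delta I_\pi+\delta Y\equiv-B_\pi ,
\]
modulo order $k+1$. For the other main modes, \eqref{dP} gives $D_j\delta I_j=-B_j$. Where $\psi\neq1$ we have $\rr\sim1$, so $\delta Y$ contributes only at order $k+1$ to the main modes. By \eqref{lin}, all active $B_j$ have order $k+1$ once the $J_g$ have been shrunk.

\smallskip
Correcting the passive modes gives $\cE_n\in\cR_n^{k+1}$ for all $n$, and the induction is complete.

\subsection*{Conclusion}
At each stage only finitely many harmonics occur. The factor $W_n$ absorbs all powers of $|\log W_n|$, so $U$ is smooth and is supported in $\bigcup\supp\chi_\beta$. Each derivative of $U$ or of the error costs at most $O(\eps^{-6})$. At stage $k$, the derivatives of order $|\alpha|$ of the error in \eqref{sc} are therefore $O_{k,\alpha}(\eps^{k-3-6|\alpha|})$. Letting $k=k(\eps)\to\infty$ slowly enough gives an approximate solution.

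Consider the base of an incoming or outgoing beam $\beta$. By (S6) no other tube is present there, so $W_n=0$ unless $n=\mathbf e_\beta$. We have also kept $u_\beta=\sqrt{M_\beta}\chi_\beta$ and $\phi_\beta=q_\beta$ there at every stage. Thus $U$ equals the wave of $\beta$ on its base. All constants depend only on the stack, on bounds for $\log w$ and its derivatives, and on the positive lower bounds for the intensities and for the margin in (S4). This proves Proposition~\ref{P}. \qed

\end{document}
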